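\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\newtheorem*{TheoremD}{Theorem D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\hu}{h^u_{\mathrm{top}}}
\newcommand{\e}{\epsilon}
\newcommand{\dl}{\delta}

\title[Continuity of topological entropy]{Continuity of topological entropy for partially hyperbolic diffeomorphisms with slowly growing or one-dimensional center}
\author{Claude}
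\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the topological entropy near a partially hyperbolic diffeomorphism in the $C^1$ topology. We show that the uniform growth of unstable manifolds required in a theorem of W.~Wu can be replaced by a local and pointwise condition. For centers of any dimension we deduce that the entropy is continuous if the center grows sublinearly, with no recurrence assumption, and also if the center grows at most linearly and the system is transitive. Both rates are optimal. For one-dimensional center we prove the continuity conjectured by Saghin and Yang on an open set which contains every diffeomorphism with one minimal strong foliation.
\end{abstract}

\maketitle

\section{Introduction}

How the topological entropy depends on the map is a basic question about the stability of a dynamical system. The entropy is constant near a uniformly hyperbolic diffeomorphism, while in general it is neither upper nor lower semicontinuous. This paper concerns $C^1$ perturbations of partially hyperbolic diffeomorphisms (PHDs).

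Upper semicontinuity is the better understood half of the problem:
\begin{enumerate}
\item It holds in the $C^\infty$ topology \cite{Yo} and can fail in finite regularity \cite{Mi}.
\item It holds in the $C^1$ topology away from homoclinic tangencies, hence for PHDs with one-dimensional center \cite{LVY}.
\item The unstable topological entropy of \cite{HHW} is upper semicontinuous at every PHD \cite{RSY,Wu}.
\end{enumerate}

Lower semicontinuity has been obtained from several persistent structures:
\begin{enumerate}
\item Hua, Saghin and Xia \cite{HSX} used homology classes carried by the strong foliations. They also found a discontinuity point with two-dimensional center.
\item Saghin and Yang \cite{SY} treated perturbations of time-one maps of Anosov flows, and conjectured that the entropy is continuous at every PHD with one-dimensional center.
\item For one-dimensional center, horseshoes of almost maximal entropy exist if both strong foliations are minimal and there are blenders \cite{DGS,YZ}. Zhang \cite{Zh} obtained them, and hence continuity, when the strong stable foliation is minimal and the center is mostly expanding.
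\item For any center dimension, Wu \cite[Theorem A]{Wu} proved that the unstable entropy is continuous at $f$ if all unstable disks grow uniformly at the maximal rate. If the center also grows subexponentially, he obtained lower semicontinuity of the topological entropy.
\end{enumerate}

Wu's hypothesis is global. It fails, for instance, for the time-one map of an Anosov flow whose attractor has less entropy than its repeller. In \cite{Wu} it is derived from transitivity together with Lyapunov stability of the center, or from exponential mixing and related density estimates. We first show that it is enough to control the unstable disks in a region which the entropy cannot avoid. We then compare the growth of neighboring unstable disks by moving one to the other in small steps, each costing a bounded factor. This leads to the exact rates of center growth that force continuity.

When the center is one-dimensional we use a different comparison, which needs no bound on the center. We intersect an iterated center-unstable surface with a center-stable surface, and ask whether the curves of intersection are longer at the initial or at the final time. One answer gives persistent growth of unstable disks, the other of stable disks. The alternative is in the spirit of Crovisier's central models \cite{Cr}, but here it is used at a large scale and for exponentially many curves at once.

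\subsection{Statement of main results}
Let $M$ be a closed connected manifold. A $C^1$ diffeomorphism $f$ of $M$ is a \emph{PHD} if it preserves a continuous splitting $TM=E^s\oplus E^c\oplus E^u$ into nonzero bundles such that, for some Riemannian metric and some $\lambda<1$,
\[
\|Df|_{E^s}\|\le\lambda,\qquad \|Df^{-1}|_{E^u}\|\le\lambda,\qquad \|Dfv^s\|<\|Dfv^c\|<\|Dfv^u\|
\]
for all unit vectors $v^*\in E^*(x)$ and all $x$. Write $E^{cs}=E^s\oplus E^c$ and $E^{cu}=E^c\oplus E^u$. Let $W^u(x,r)$ be the open ball of radius $r$ in the unstable leaf $W^u(x)$ for the leaf distance $d^u$. Put $W^u(A,r)=\bigcup_{x\in A}W^u(x,r)$ and $W^u(A)=\bigcup_{x\in A}W^u(x)$, and similarly for $W^s$. Set
\[
\chi_u(x,r)=\limsup_{n\to\infty}\frac1n\log\Vol f^nW^u(x,r).
\]
By \cite[Theorem C]{HHW}, the unstable topological entropy satisfies
\begin{equation}\label{e:hu}
\hu(f)=\sup_{x\in M}\chi_u(x,r)\qquad\text{for every } r>0.
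\end{equation}
A \emph{center arc} is a $C^1$ immersed arc tangent to $E^c$. We measure the growth of the center by
\[
a_n=\max_{x\in M}\|D_xf^n|_{E^c}\|,\qquad b_n=\sup_\sigma\ \mathrm{length}(f^n\sigma),
\]
where $\sigma$ runs over center arcs of length at most $1$. Clearly $b_n\le a_n$. The center has \emph{subexponential growth} if $\limsup\frac1n\log a_n\le0$. Unless stated otherwise, continuity refers to the $C^1$ topology.

\begin{TheoremA}
Let $f$ be a $C^1$ PHD. Assume that there are an open set $U\subset M$ and $r>0$ such that
\begin{enumerate}
\item[(i)] $\chi_u(x,r)=\hu(f)$ for every $x\in\overline U$;
\item[(ii)] the orbits that avoid $U$ have smaller growth, that is,
\[
\limsup_{n\to\infty}\frac1n\log\sup_{x\in M}\Vol f^n\Big(W^u(x,1)\setminus\bigcup_{j=0}^nf^{-j}U\Big)<\hu(f).
\]
\end{enumerate}
Then $\hu$ is continuous at $f$. If the center has subexponential growth, then $\htop$ is also continuous at $f$.
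\end{TheoremA}

For $U=M$ condition (ii) is vacuous, and (i) follows from the uniform exponential growth assumed in \cite[Theorem A]{Wu}. So Theorem A contains that result, and it improves the conclusion on $\htop$ from lower semicontinuity to continuity. In the next theorem no growth assumption is made on unstable disks.

\begin{TheoremB}
Let $f$ be a $C^1$ PHD with center of any dimension. Both $\htop$ and $\hu$ are continuous at $f$ in each of the following cases:
\begin{enumerate}
\item $b_n=o(n)$;
\item $a_n=O(n)$, and $f$ is topologically transitive or is the time-one map of a topologically transitive $C^1$ flow.
\end{enumerate}
\end{TheoremB}

If the center is Lyapunov stable, then $b_n$ is bounded. Thus (1) removes both transitivity and bounded expansion from \cite[Theorem B]{Wu}. Dynamical coherence is not assumed. Neither rate can be improved.

\begin{TheoremC}
In each of the following classes there is a volume preserving $C^\infty$ PHD at which neither $\htop$ nor $\hu$ is lower semicontinuous, even in the $C^\infty$ topology:
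\begin{enumerate}
\item PHDs with $a_n=O(n)$;
\item topologically transitive PHDs with $a_n=O(n\omega_n)$, where $\omega_n\to\infty$ is any prescribed sequence of positive numbers.
\end{enumerate}
\end{TheoremC}

Part (1) is essentially the example of \cite{HSX} and is included for comparison.

Now let $\dim E^c=1$. A \emph{complete center curve} is a unit speed $C^1$ curve $\gamma:\RR\to M$ tangent to $E^c$. A set is \emph{$u$-saturated} if it is a union of unstable leaves.

\begin{definition}
A PHD with $\dim E^c=1$ has \emph{property (S)} if, for every complete center curve $\gamma$, the set $W^s(\gamma)$ meets every nonempty compact invariant $u$-saturated set.
\end{definition}

If the unstable foliation is minimal, the only such set is $M$, and (S) holds.

\begin{TheoremD}
Let $f$ be a $C^1$ PHD with one-dimensional center. If $f$ or $f^{-1}$ has property (S), then $\htop$ is continuous on a $C^1$ neighborhood of $f$. In particular, this is so whenever one of the two strong foliations of $f$ is minimal.
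\end{TheoremD}

This removes the mostly expanding hypothesis from the continuity statement of \cite[Theorem A]{Zh}, and it requires no blenders. We do not prove the conjecture of Saghin and Yang in full; see Section \ref{s:remarks}.

Section 2 collects facts on unstable entropy, and Theorem A is proved in Section 3. Section 4 contains the proofs of Theorems B and C, except for Theorem B(1) with one-dimensional center. That case and Theorem D are treated in Section 5.

\section{Unstable topological entropy}

We use the following known results.

\begin{theorem}\label{t:known}
Let $f$ be a $C^1$ PHD.
\begin{enumerate}
\item $\hu(f)\le\htop(f)$ \cite{HHW}.
\item $\hu$ is upper semicontinuous at $f$ \cite[Proposition 1.1]{Wu}; see also \cite{RSY}.
\item For every ergodic measure $\mu$, the entropy $h_\mu(f)$ is at most $\hu(f)$ plus the sum, with multiplicities, of the positive center Lyapunov exponents of $\mu$ \cite{HSX}; see \cite[Lemma 2.5]{Wu}.
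\end{enumerate}
\end{theorem}

They give all the upper semicontinuity we need. The first argument below adapts the proof of \cite[Theorem D$'$]{Wu}.

\begin{lemma}\label{l:usc}
If the center has subexponential growth, then $\htop(f)=\hu(f)$. If $\dim E^c=1$, then $\htop(f)=\max\{\hu(f),\hu(f^{-1})\}$. In both cases $\htop$ is upper semicontinuous at $f$.
\end{lemma}

\begin{proof}
In the first case, given $\e>0$, choose $m$ with $a_m<e^{m\e}$. The same inequality holds for $g$ near $f$, so all center exponents of $g$ are at most $\e$. By Theorem \ref{t:known} and the variational principle,
\[
\hu(g)\le\htop(g)\le\hu(g)+\e\dim E^c.
\]
In the second case the center exponent of an ergodic measure is nonpositive for $f$ or for $f^{-1}$. This gives the formula, for $f$ and for all nearby maps. In both cases we conclude with Theorem \ref{t:known}(2).
\end{proof}

We next fix the local geometry. Choose a narrow cone field $\mathcal C^u$ around $E^u$ which is forward invariant and uniformly expanded. The bundles are uniformly continuous. So there is a small $\dl\in(0,1/10)$ with the following property. In any immersed $C^1$ manifold tangent to one of $E^s,E^c,E^u,E^{cs},E^{cu}$ or to $\mathcal C^u$, an intrinsic ball of radius $20\dl$ which does not reach the boundary is an almost flat graph in an exponential chart. A \emph{plaque} is an open intrinsic ball of radius $\dl$. There are constants $K>1$ and $0<c_0<1$ such that, for such manifolds and away from their boundary:
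\begin{enumerate}
\item[(G1)] If the intrinsic distance between two points is at most $10\dl$, then it is at most twice their distance in $M$.
\item[(G2)] A ball of radius $R$ contains at most $K^{1+R}$ points at mutual distance $\ge\dl$. Hence it is covered by that many plaques.
\item[(G3)] A plaque tangent to $E^u$ meets a plaque tangent to $E^{cs}$, or a center arc of length $\le\dl$, at most once. Plaques tangent to $E^{cs}$ and to $E^{cu}$ meet in a set of length at most $K$.
\item[(G4)] Let $\dim E^c=1$ and $\rho\le\dl$. If $\sigma$ is a center arc of length $2\rho$ and $v$ is within distance $c_0\rho$ of its midpoint, then $W^u(v,\rho)\cap W^s(\sigma,\rho)\ne\emptyset$.
\end{enumerate}
The same statements hold with $s$ and $u$ exchanged. For (G4), parametrize $W^s(\sigma,\rho)$ and $W^u(v,\rho)$ in a chart. The difference of the parametrizations is $C^0$ close, relative to $\rho$, to a linear isomorphism, so it has a zero by Brouwer's theorem. The same $\dl$ and $c_0$ work for every PHD whose splitting is uniformly close to that of $f$. We also use that compact pieces of the leaves $W^u_g(x)$ depend continuously on $(g,x)$ in the $C^1$ topology \cite{HPS}.

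For a subset $A$ of a stable or unstable leaf, let $N(A)$ be the largest cardinality of a subset of $A$ whose points are at mutual leaf distance $\ge\dl$. Then $A$ is covered by $N(A)$ plaques. The letter $C$ denotes constants independent of $n$ and of the base points. For $r<r'$ and $n$ large we have
\begin{equation}\label{e:NV}
C^{-1}\Vol f^nW^u(x,r)\le N(f^nW^u(x,r))\le C\Vol f^nW^u(x,r').
\end{equation}

The next lemma is due to Zang \cite{Za}. We recall the short proof.

\begin{lemma}\label{l:upper}
Let $h=\hu(f)$. For all $\e,r>0$ there is $C$ such that $\Vol f^nW^u(x,r)$ and $N(f^nW^u(x,r))$ are at most $Ce^{n(h+\e)}$, for all $x$ and all $n\ge0$.
\end{lemma}

\begin{proof}
By \eqref{e:hu} and \eqref{e:NV}, each $x$ has an $m\ge1$ such that $f^m\overline{W^u(x,\dl)}$ is covered by at most $e^{m(h+\e)}$ plaques. The same $m$ works near $x$, so we may take $m\le m_0$ for all $x$. Choose $C$ so that $f^nW^u(x,\dl)$ is covered by $Ce^{n(h+\e)}$ plaques for all $x$ and all $n\le m_0$. By induction this holds for every $n$. Now apply (G2).
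\end{proof}

All our lower bounds come from the following proposition. It is the iteration argument of \cite{SY,Wu}, with a target set and with return times that depend on the point.

\begin{proposition}\label{p:robust}
Let $U$ be a nonempty open set and $r>0$. Suppose that
\[
\limsup_{n\to\infty}\frac1n\log N\big(U\cap f^nW^u(x,r)\big)\ge a\qquad\text{for every }x\in\overline U.
\]
Then $\liminf_{g\to f}\hu(g)\ge a$.
\end{proposition}

\begin{proof}
We may assume $a>0$. Let $0<a'<a$ and $x\in\overline U$. By (G2) there is a large $n$ such that $U\cap f^nW^u(x,r)$ contains at least $e^{na'}$ points at mutual $d^u$-distance greater than $5r$. For $(g,y)$ near $(f,x)$, the set $U\cap g^nW^u_g(y,3r/2)$ then contains as many points $z_i$ at mutual distance greater than $4r$. Since $n$ is large, the disjoint balls $W^u_g(z_i,2r)$ lie in $g^nW^u_g(y,2r)$.

By compactness there are $n_0$ and a neighborhood of $f$ such that, for every $g$ in it and every $y\in\overline U$, such balls exist for some $1\le n\le n_0$. Fix $g$ and choose $c>0$ so that
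\[
\Vol g^mW^u_g(y,2r)\ge ce^{ma'}\qquad\text{for all }y\in\overline U
\]
when $0\le m\le n_0$. The inequality follows for all $m$ by induction, because the left side is at least $\sum_i\Vol g^{m-n}W_g^u(z_i,2r)\ge e^{na'}ce^{(m-n)a'}$. Hence $\hu(g)\ge a'$.
\end{proof}

\section{Proof of Theorem A}

\begin{proof}[Proof of Theorem A]
Let $h=\hu(f)$. By (ii), $U$ is nonempty, and the upper limit in (ii) is less than $h-\beta$ for some $\beta>0$. Fix $0<\e<\beta/4$ and $x\in\overline U$, and put $D=W^u(x,r)$. By (i) there are arbitrarily large $n$ with $\Vol f^nD\ge e^{n(h-\e)}$. Let $m=\lceil n/2\rceil$.

Cover $f^mD$ by $Ce^{m(h+\e)}$ plaques, using Lemma \ref{l:upper}. The points of $D$ whose orbits avoid $U$ at all times $m,\dots,n$ contribute to $\Vol f^nD$ at most
\[
Ce^{m(h+\e)}e^{(n-m)(h-\beta)}=o\big(e^{n(h-\e)}\big).
\]
Every other point visits $U$ at some time $k\in[m,n]$. Covering $U\cap f^kD$ by plaques and using Lemma \ref{l:upper} again, we get
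\[
\tfrac12e^{n(h-\e)}\le\sum_{k=m}^nN(U\cap f^kD)\,Ce^{(n-k)(h+\e)}.
\]
So for some $k\in[n/2,n]$ we have $N(U\cap f^kD)\ge(Ck)^{-1}e^{k(h-3\e)}$. As $\e$ is arbitrary, Proposition \ref{p:robust} applies with $a=h$. Together with Theorem \ref{t:known}(2), this shows that $\hu$ is continuous at $f$.

If the center has subexponential growth, then $\htop(f)=\hu(f)$ by Lemma \ref{l:usc}. Since $\htop\ge\hu$, the function $\htop$ is lower semicontinuous at $f$. It is upper semicontinuous by the same lemma.
\end{proof}

There is a natural choice of $U$. Call $x$ a \emph{$u$-entropy point} if, for every $\rho>0$,
\begin{equation}\label{e:point}
\limsup_{n\to\infty}\frac1n\log\sup_{x'\in B(x,\rho)}\Vol f^nW^u(x',\rho)\ge\hu(f).
\end{equation}

\begin{corollary}\label{c:points}
Suppose that there are $r,\eta>0$ such that $\chi_u(y,r)=\hu(f)$ whenever $d(x,y)<\eta$ for some $u$-entropy point $x$. Then the hypotheses of Theorem A hold.
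\end{corollary}

\begin{proof}
Let $U$ be the open $\eta/2$-neighborhood of the set of $u$-entropy points. Then (i) holds. The compact set $M\setminus U$ is covered by finitely many balls $B(x_i,\rho_i)$ for which \eqref{e:point} fails. Put $\rho=\min\rho_i$. Each set $W^u(x,1)\setminus U$ is covered by a bounded number of disks $W^u(x',\rho)$ with $x'\notin U$. This gives (ii).
\end{proof}

\section{PHDs with slow growth in the center direction}

\subsection{Comparison of nearby unstable disks}
The following estimate holds for every PHD. It uses no center-stable holonomy.

\begin{lemma}\label{l:compare}
There is $r_0>0$ with the following property. For $0<r\le r_0$ and $\e>0$ there are $\eta,C,n_0>0$ such that
\[
\Vol f^nW^u(x,r)\le Ce^{\e a_n}\Vol f^nW^u(y,3r)
\]
whenever $d(x,y)<\eta$ and $n\ge n_0$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We join the two disks by curves tangent to $E^{cs}$. Let $B$ be the closed ball of radius $4r$ in $E^u(x)$. In the exponential chart at $x$, the local unstable manifolds of $x$ and $y$ are graphs of maps $\psi_0,\psi_1:B\to E^{cs}(x)$. Put
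\[
\Phi(p,t)=\exp_x\big(p+(1-t)\psi_0(p)+t\psi_1(p)\big),\qquad D_t=\Phi(B,t)
\]
for $0\le t\le1$. If $r_0$ and $\eta$ are small, every $D_t$ is tangent to $\mathcal C^u$. By transversality there is a unique continuous $Y(p,t)\in E^u(x)$ with $\partial_t\Phi+(\partial_p\Phi)Y\in E^{cs}$, and $\|Y\|\le C\|\psi_1-\psi_0\|_{C^0}$.

For each $w\in W^u(x,r)$, Peano's theorem gives a solution of $\dot p=Y(p,t)$ with $\Phi(p(0),0)=w$. The curve $c_w(t)=\Phi(p(t),t)\in D_t$ is tangent to $E^{cs}$. Its speed is at most a number $\kappa$ which tends to $0$ with $\eta$, uniformly in $x,y,w$. For small $\eta$ it stays at distance at least $r$ from the boundary of $D_t$, and $c_w(1)\in W^u(y,2r)$. Take $n_0$ so large that, for $n\ge n_0$, the point $f^nc_w(t)$ is at distance more than $40\dl$ from the boundary of $f^nD_t$.

The speed of $f^nc_w$ is at most $C\kappa(1+a_n)$. So there is an integer $m\le1+C\kappa(1+a_n)/\dl$ such that each $f^nc_w$ has length at most $\dl$ on every parameter interval of length $1/m$.

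\textbf{Step 2.} For $w,w'\in W^u(x,r)$, let $\ell_t(w,w')$ be the intrinsic distance in $f^nD_t$ between $f^nc_w(t)$ and $f^nc_{w'}(t)$. It is continuous in $t$. We claim that
\begin{equation}\label{e:step}
\ell_{t'}(w,w')<\dl\ \text{ and }\ |t-t'|\le1/m\quad\Longrightarrow\quad\ell_t(w,w')\le6\dl.
\end{equation}
Indeed, for all these $t$ the two points are within $3\dl$ of each other in $M$. By (G1), $\ell_t(w,w')$ cannot lie in $(6\dl,10\dl]$, and the claim follows by continuity.

\textbf{Step 3.} Choose $S_0\subset W^u(x,r)$ with $\#S_0=N(f^nW^u(x,r))$ and with $f^nS_0$ $\dl$-separated for $d^u$. Inductively, let $S_{j+1}$ be a maximal subset of $S_j$ which is $\dl$-separated for $\ell_{(j+1)/m}$. By \eqref{e:step}, every point of $S_j$ is within $\ell_{j/m}$-distance $6\dl$ of $S_{j+1}$. So $\#S_j\le K^2\#S_{j+1}$ by (G2). The points $f^nc_w(1)$, $w\in S_m$, lie in $f^nW^u(y,2r)$ and are $\dl$-separated for $d^u$. Hence
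\[
N(f^nW^u(x,r))\le K^{2m}N(f^nW^u(y,2r)).
\]
For small $\eta$ we have $K^{2m}\le Ce^{\e a_n}$, and \eqref{e:NV} finishes the proof.
\end{proof}

\begin{lemma}\label{l:ab}
If $\dim E^c\ge2$, then $a_n\le2b_n$.
\end{lemma}

\begin{proof}
Fix $n$ and a unit vector $v\in E^c(x)$. Choose continuous vector fields $V,V'$ in $E^c$ with $V(x)=v$ which are independent near $x$. Let $\sigma:[0,1]\to M$ solve
\[
\dot\sigma=\cos(\omega t)V+\theta V',\qquad\sigma(0)=x,
\]
where $\theta>0$. As $\omega\to\infty$, every uniform limit of these curves solves $\dot\sigma=\theta V'$, by the Riemann--Lebesgue lemma. So for small $\theta$ and then large $\omega$, the center arc $\sigma$ stays as close to $x$ as we wish. Its length is then close to $2/\pi$, and the length of $f^n\sigma$ is close to $\frac2\pi\|Df^nv\|$.
\end{proof}

\subsection{Proof of Theorem B}
Let $h=\hu(f)$.

\begin{proof}[Proof of Theorem B(1) when $\dim E^c\ge2$]
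By Lemma \ref{l:ab}, $a_n=o(n)$. Take $\eta$ from Lemma \ref{l:compare} with $r=r_0$ and $\e=1$. Let $x$ be a $u$-entropy point and $d(x,y)<\eta/2$. For $\rho=\min\{r_0,\eta/2\}$ and large $n$,
\[
\sup_{x'\in B(x,\rho)}\Vol f^nW^u(x',\rho)\le Ce^{a_n}\Vol f^nW^u(y,3r_0).
\]
Hence $\chi_u(y,3r_0)=h$. Now apply Corollary \ref{c:points} and Theorem A.
\end{proof}

\begin{proof}[Proof of Theorem B(2)]
Let $r=r_0/3$ and $\e>0$. Since $a_n=O(n)$, Lemma \ref{l:compare} gives $\eta>0$ such that
\[
\chi_u(y',3\rho)\ge\chi_u(x',\rho)-\e\qquad\text{if }d(x',y')<\eta\text{ and }\rho\in\{r,3r\}.
\]
Choose $x$ with $\chi_u(x,r)>h-\e$, and let $y\in M$ be arbitrary. By transitivity there are $z\in B(y,\eta)$ and $k\ge0$ with $f^kz\in B(x,\eta)$. Since $f^kW^u(z,3r)\supset W^u(f^kz,3r)$,
\[
\chi_u(y,9r)\ge\chi_u(z,3r)-\e\ge\chi_u(f^kz,3r)-\e\ge h-3\e.
\]
So $\chi_u(y,9r)=h$ for every $y$, and Theorem A applies with $U=M$.

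If $f=\phi_1$ for a transitive flow $\phi_t$, replace $f^k$ by $\phi_t$ with $t$ large. This map commutes with $f$, so it preserves the unstable foliation. It expands the leaves for large $t$, and it changes the volumes of the sets $f^nW^u(z,3r)$ by a factor bounded independently of $n$. The same inequalities follow.
\end{proof}

\subsection{Proof of Theorem C}
Let $\phi_t$ be the geodesic flow on the unit tangent bundle $SN$ of a closed hyperbolic surface. For a diffeomorphism $T$ of a torus $\TT^d$ and a smooth function $\tau>0$ on $\TT^d$, put
\[
F_T(v,y)=(\phi_{\tau(y)}v,Ty),\qquad \tau_n=\sum_{j=0}^{n-1}\tau\circ T^j.
\]
Then $F_T^n(v,y)=(\phi_{\tau_n(y)}v,T^ny)$. The sum $E^c$ of the flow direction and $T\TT^d$ is invariant, and $a_n\le C\sum_{j\le n}\|DT^j\|$. If $\|DT^{\pm n}\|$ grows at most polynomially, then $F_T$ is a PHD for an adapted metric \cite{Go}. Its unstable leaves are horocycles, which $F_T^n$ expands by $e^{\tau_n(y)}$. By \eqref{e:hu} and Lemma \ref{l:usc},
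\[
\htop(F_T)=\hu(F_T)=\sup_y\limsup_{n\to\infty}\frac{\tau_n(y)}n.
\]
This number is at least $\int\tau\,d\nu$ for every $T$-invariant probability $\nu$, with equality if $T$ is uniquely ergodic.

For (1), let $T$ be the identity of the circle and let $\tau$ be nonconstant. The entropy is $\max\tau$. It drops to $\int\tau\,dy$ when $T$ is replaced by a small irrational rotation.

For (2) we use a slowly growing version of Furstenberg's skew product \cite{Fu}. After decreasing $\omega_n$, we may assume that it is nondecreasing and that $\omega_n\le n$. Choose integers $n(k,q)\ge1$ such that $\omega_n\ge2^kq$ for $n\ge n(k,q)$. Let $\|\cdot\|_{\mathbb Z}$ be the distance to the integers. By Baire's theorem there are an irrational $\alpha$ and integers $1\le q_1<q_2<\cdots$ with
\[
\|q_k\alpha\|_{\mathbb Z}<\big(2^kq_k^k\,n(k,q_k)\big)^{-1}.
\]
Put $\psi_k(y)=\frac1k\cos(2\pi q_ky)$ and $\varphi_k(y)=\psi_k(y+\alpha)-\psi_k(y)$. The series $\varphi=\sum_k\varphi_k$ converges in $C^\infty$. Define
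\[
T(y_1,y_2)=(y_1+\alpha,\ y_2+\varphi(y_1)).
\]
We have
\[
|\psi_k'(y+n\alpha)-\psi_k'(y)|\le2\pi q_k\min\{2,\ 2\pi n\|q_k\alpha\|_{\mathbb Z}\}.
\]
This is at most $4\pi^22^{-k}$ for $n<n(k,q_k)$, and at most $4\pi2^{-k}\omega_n$ otherwise. Hence $\|DT^{\pm n}\|=O(\omega_n)$ and $a_n=O(n\omega_n)$.

The function $\psi=\sum_k\psi_k$ lies in $L^2$ and satisfies $\varphi=\psi(\cdot+\alpha)-\psi$ almost everywhere. It is not essentially bounded, since its Fej\'er means at $0$ tend to infinity. By ergodicity of the rotation, $\varphi$ is therefore not the coboundary of a continuous function. Also $\int\varphi=0$. By the Gottschalk--Hedlund theorem \cite[Theorem 14.13]{GH}, the skew product defined by such a $\varphi$ on $\TT^1\times\RR$ is transitive. So its factor $T$ is transitive. As $T$ preserves area, for any nonempty open sets $V,V'\subset\TT^2$ there are arbitrarily large $n$ with $T^nV\cap V'\neq\emptyset$. Since $\tau_n\ge n\min\tau$ and $\phi_t$ is topologically mixing, $F_T$ is transitive for every choice of $\tau$.

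Lifting Lebesgue measure to the graph of $\psi$ modulo $1$ gives a $T$-invariant probability $\nu$ different from the area. Choose $\tau$ with $\int\tau\,d\nu>\int\tau\,dy$. Let $T_j$ be defined like $T$, with $\varphi$ replaced by $\beta_j+\sum_{k\le j}\varphi_k$. Here $\beta_j\to0$, and $1,\alpha,\beta_j$ are rationally independent. Then $T_j$ is conjugate to a minimal translation by a smooth area preserving map, so it is uniquely ergodic. Thus $F_{T_j}\to F_T$ in $C^\infty$, while
\[
\htop(F_{T_j})=\int\tau\,dy<\int\tau\,d\nu\le\htop(F_T),
\]
and likewise for $\hu$. \qed

\subsection{Example: time changes}
Let $\phi_t$ be a smooth transitive flow, generated by $X$, whose time-one map is a PHD and which acts isometrically on $E^c$. Ergodic frame flows in negative curvature and ergodic homogeneous flows with isometric center are of this kind. For a smooth $\tau>0$, consider the time change $\phi^\tau_t(x)=\phi_{\alpha(x,t)}(x)$, where $\int_0^{\alpha(x,t)}\tau(\phi_sx)\,ds=t$. For $v\in E^c$,
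\[
D\phi^\tau_tv=D\phi_\alpha v+d_x\alpha(v)X,\qquad|d_x\alpha(v)|\le C|t|\,\|v\|.
\]
So $E^c$ is invariant and grows at most linearly in both time directions, and the action on $TM/E^c$ is still uniformly hyperbolic. Hence $\phi^\tau_1$ is a PHD with $a_n=O(n)$. By Theorem B(2), both entropies are continuous at $\phi_1^\tau$. Time changes of homogeneous flows were left open in \cite[Section 5.2.4]{Wu}. This settles the case of isometric center, without any rate of mixing.

\section{PHDs with one-dimensional center}

Throughout this section $\dim E^c=1$.

\subsection{Curves of intersection}
A \emph{$cs$-surface} is a $C^1$ immersion $\jmath:\Sigma'\to M$ of a connected manifold, whose tangent spaces are mapped onto $E^{cs}$, and which is complete for the induced metric. We define \emph{$cu$-surfaces} in the same way. By the weak integrability theorem of Brin, Burago and Ivanov \cite[Proposition 3.4]{BBI}, every point of $M$ lies on a $cs$-surface and on a $cu$-surface. These surfaces need not form foliations.

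If $\jmath$ is a $cs$-surface, so is $f^k\circ\jmath$ for every $k\in\mathbb Z$. Curves tangent to $E^s$ lie in stable leaves. So by Peano's theorem each plaque of a $cs$-surface contains the stable plaque with the same center. By completeness and simple connectivity, whole stable leaves lift to $\Sigma'$. Likewise, unstable leaves lift to $cu$-surfaces.

Given a $cu$-surface $\iota:\Sigma\to M$, a $cs$-surface $\jmath:\Sigma'\to M$ and $n\ge1$, put
\[
\Gamma=\{(p,q)\in\Sigma\times\Sigma':f^n\iota(p)=\jmath(q)\},\qquad\pi_k(p,q)=f^k\iota(p).
\]
By transversality $\Gamma$ is a closed one-dimensional $C^1$ submanifold, and each $\pi_k$ is an immersion tangent to $E^c$. Let $\ell_k$ be the length on $\Gamma$ induced by $\pi_k$. Each $\ell_k$ is complete, so arcs of any length issue from every point in both directions. An arc may wrap around a closed component.

\begin{definition}
A \emph{configuration of length $n$} consists of $\iota$ and $\jmath$ as above and a finite set $X\subset\Gamma$ such that:
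\begin{enumerate}
\item[(a)] the first coordinates of the points of $X$ lie in one plaque of $(\Sigma,\iota)$, and the second coordinates lie in one plaque of $(\Sigma',\jmath)$;
\item[(b)] no arc of $\Gamma$ with $\ell_0\le\dl$ and $\ell_n\le\dl$ contains two points of $X$.
\end{enumerate}
\end{definition}

A subset of $X$ is again a configuration. Exchanging the two surfaces turns a configuration for $f$ into one for $f^{-1}$. By (G3), condition (b) holds if $\pi_0X$ lies in one unstable plaque.

\begin{lemma}\label{l:exist}
Let $x\in M$, $r\le\dl/2$ and $\lambda^n\le1/2$. There is a configuration of length $n$ with $\#X\ge C^{-1}\Vol f^nW^u(x,r)$ whose first coordinates lie in a lift of $W^u(x,r+\lambda^n\dl)$ to $\Sigma$.
\end{lemma}

\begin{proof}
Take a $\dl$-separated subset of $f^nW^u(x,r)$ of largest cardinality. A fixed proportion of its points $z$ lie in one ball $B(o,c_0\dl/4)$. Let $\iota$ pass through $x$ and $\jmath$ through $o$. By (G4), each $W^u(z,\dl/4)$ meets the plaque of $\jmath$ centered at $o$ in a point $z'$. These points are distinct, and $f^{-n}z'\in W^u(x,r+\lambda^n\dl)$. The lifts of the pairs $(f^{-n}z',z')$ form $X$.
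\end{proof}

The next lemma transfers the cardinality of $X$ to other unstable disks. Nothing is assumed about the arcs at intermediate times.

\begin{lemma}[Transfer]\label{l:transfer}
For every $L\ge\dl$ there is $C_L>1$ with the following property. Consider a configuration of length $n$ and a number $T\ge1$. Suppose that each $\xi\in X$ lies on an arc $\sigma_\xi\subset\Gamma$ with
\[
\dl\le\ell_0(\sigma_\xi)\le L,\qquad\ell_n(\sigma_\xi)\le T.
\]
If a subset $D$ of an unstable leaf meets $W^s(\pi_0\sigma_\xi,L)$ for every $\xi\in X$, then $N(f^nD)\ge C_L^{-T}\#X$.
\end{lemma}

\begin{proof}
Let $d_0$ and $d_n$ be the distances on $\Sigma'$ induced by $f^{-n}\circ\jmath$ and by $\jmath$. For $\xi\in X$, choose a stable path of length less than $L$ from $\pi_0\sigma_\xi$ to $D$. Lift it to $(\Sigma',f^{-n}\circ\jmath)$, starting from the second coordinate of the corresponding point of $\sigma_\xi$. Call its endpoint $q(\xi)$. Then $\jmath(q(\xi))\in f^nD$. The second coordinate of every point of $\sigma_\xi$ is within $d_0$-distance $2L$ and $d_n$-distance $T+L$ of $q(\xi)$.

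We bound the multiplicity of the map $\xi\mapsto q(\xi)$. Fix $q\in\Sigma'$. The arcs $\sigma_\xi$ with $q(\xi)=q$ lie in $\Gamma\cap(A\times A')$. Here $A$ is a ball of radius $L+\dl$ in $(\Sigma,\iota)$, given by (a), and $A'$ is the $d_0$-ball of radius $2L$ around $q$. Cover $A$ and $A'$ by plaques for $\iota$ and $f^{-n}\circ\jmath$. By (G2) and (G3), the $\ell_0$-measure of $\Gamma\cap(A\times A')$ is at most a constant $C(L)$.

Each $\sigma_\xi$ has $\ell_0$-measure at least $\dl$, because center arcs of length $\dl$ are embedded. If a point of $\Gamma$ lies on $\sigma_\xi$, then $\xi$ is within $(\ell_0+\ell_n)$-distance $L+T$ of it. So by (b) each point lies on at most $1+2(L+T)/\dl$ of the arcs. The multiplicity is therefore at most
\[
C(L)\,\dl^{-1}\big(1+2(L+T)/\dl\big).
\]

By (a), all the $q(\xi)$ lie in one $d_n$-ball of radius $T+L+\dl$. This ball is covered by $K^{1+T+L+\dl}$ plaques of $(\Sigma',\jmath)$. So for a suitable $C_L$ one plaque contains at least $C_L^{-T}\#X$ distinct points $q(\xi)$. Their images in $f^nD$ are distinct, and they are $\dl$-separated for $d^u$ by (G3).
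\end{proof}

\subsection{End of the proof of Theorem B}
Assume that $b_n=o(n)$. Consider a configuration of length $n$ with $\pi_0X\subset B(y,c_0\dl)$. Let $\sigma_\xi$ be the arc of $\ell_0$-length $2\dl$ with midpoint $\xi$. Then $\ell_n(\sigma_\xi)\le b_n$, and $W^u(y,\dl)$ meets $W^s(\pi_0\sigma_\xi,\dl)$ by (G4). Lemma \ref{l:transfer} gives
\begin{equation}\label{e:sub}
N(f^nW^u(y,\dl))\ge C^{-(1+b_n)}\#X=e^{-o(n)}\#X.
\end{equation}

Let $x$ be a $u$-entropy point, let $d(x,y)<c_0\dl/2$, and put $\rho=c_0\dl/8$. Apply Lemma \ref{l:exist} to the disks $W^u(x',\rho)$ with $x'\in B(x,\rho)$. For large $n$ the resulting configurations satisfy $\pi_0X\subset B(y,c_0\dl)$. By \eqref{e:point}, \eqref{e:sub} and \eqref{e:NV}, we get $\chi_u(y,2\dl)=\hu(f)$. So $\hu$ is continuous at $f$, by Corollary \ref{c:points} and Theorem A.

Next apply Lemma \ref{l:exist} to $f^{-1}$. For any $a<\hu(f^{-1})$ it gives configurations of arbitrarily large length $n$ with $\#X\ge e^{na}$. For a fixed proportion of the points $\xi\in X$, the points $\pi_0\xi$ lie in one ball $B(y,c_0\dl)$. Then \eqref{e:sub} and Lemma \ref{l:upper} give $\hu(f)\ge a$. By Lemma \ref{l:usc}, $\htop(f)=\hu(f)$ and $\htop$ is upper semicontinuous at $f$. Lower semicontinuity follows from $\htop\ge\hu$. \qed

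\subsection{Proof of Theorem D}
We need two more ingredients. The first gives configurations whose curves come back close to themselves. Fix $L>0$. For $\xi\in\Gamma$, let $I_k(\xi)\subset M$ be the image under $\pi_k$ of the arc of $\ell_k$-length $2L$ with midpoint $\xi$. Let $d_H$ be the Hausdorff distance.

\begin{proposition}\label{p:return}
Let $h=\htop(f)$ and $L,\eta,\e>0$. There are a nonempty compact set $Z\subset M$ and configurations of arbitrarily large length $n$ such that $\#X\ge e^{n(h-\e)}$ and
\[
d_H(I_0(\xi),Z)<\eta,\qquad d_H(I_n(\xi),Z)<\eta\qquad\text{for all }\xi\in X.
\]
\end{proposition}

\begin{proof}
The statement is the same for $f$ and $f^{-1}$. So by Lemma \ref{l:usc} we may assume $h=\hu(f)$. Choose nonempty compact sets $Z_1,\dots,Z_J$ such that every nonempty compact subset of $M$ is at $d_H$-distance less than $\eta$ from one of them. Put $\e'=\e/(3J)$.

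We first note that a plaque $P$ of a $cs$-surface $(\Sigma',\jmath)$ is covered by $Ce^{k(h+\e')}$ plaques of $(\Sigma',f^{-k}\circ\jmath)$, for all $k\ge0$. Indeed, take $\theta>0$ with $2\theta\|Df^{-1}\|<\dl$. By the definition of topological entropy, $M$ is covered by $Ce^{k(h+\e')}$ sets whose images under $f^{-i}$, $0\le i\le k$, have diameter at most $\theta$. Suppose that two points of $P$ are mapped by $\jmath$ into the same set. By (G1) and induction on $i$, their distance in $(\Sigma',f^{-i}\circ\jmath)$ is at most $2\theta<\dl$ for all $i\le k$. This proves the assertion.

By \eqref{e:hu} and Lemma \ref{l:exist}, for arbitrarily large $m$ there is a configuration of length $Jm$ with $\#X\ge e^{Jm(h-\e')}$, whose first coordinates lie in a lifted unstable plaque. For each $\xi\in X$, two of the $J+1$ sets $I_0(\xi),I_m(\xi),\dots,I_{Jm}(\xi)$ are $\eta$-close to the same $Z_j$. Dividing $\#X$ by at most $(J+1)^3$, we may assume that $j$ and the two times $am<bm$ do not depend on $\xi$.

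Put $n=(b-a)m$. Replace $\iota$ by $f^{am}\circ\iota$ and $\jmath$ by $f^{-(J-b)m}\circ\jmath$. For these surfaces and the time $n$, the set $\Gamma$ is the same as before, and the old times $am$ and $bm$ become $0$ and $n$. By Lemma \ref{l:upper}, the first coordinates of $X$ are covered by $Ce^{am(h+\e')}$ lifted unstable plaques for the new $\iota$. By the preceding assertion, the second coordinates are covered by $Ce^{(J-b)m(h+\e')}$ plaques for the new $\jmath$. Keep the points of $X$ in the most populated pair of plaques. They form a configuration of length $n$. Since $m\le n$, their number is at least
\[
C^{-1}e^{Jm(h-\e')-(Jm-n)(h+\e')}\ge C^{-1}e^{n(h-2J\e')}\ge e^{n(h-\e)}
\]
for large $m$. Finally, pass to a subsequence along which $j$ is constant, and let $Z=Z_j$.
\end{proof}

The second ingredient is a uniform version of property (S).

\begin{lemma}\label{l:S}
Property (S) is $C^1$ open. If $f$ has it, there is an integer $L\ge1$ such that, for every center arc $\sigma$ of length $L$ and every $y\in M$,
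\[
f^kW^u(y,1)\cap W^s(\sigma,L)\ne\emptyset\qquad\text{for some }0\le k\le L.
\]
\end{lemma}

\begin{proof}
Let $f$ have (S). For a complete center curve $\gamma$ and a nonempty compact invariant $u$-saturated set $\Lambda$, some $W^s(\gamma(t))$ meets $\Lambda$. Hence
\begin{equation}\label{e:near}
d(f^m\gamma(t),\Lambda)<c_0\dl\qquad\text{for some }t\in\RR\text{ and }m\ge0.
\end{equation}

Suppose that $f_j\to f$ and that (S) fails for $f_j$, with witnesses $\gamma_j$ and $\Lambda_j$. Along a subsequence, $\gamma_j\to\gamma$ uniformly on compact sets and $\Lambda_j\to\Lambda$ for $d_H$. The limits are a complete center curve and a compact invariant $u$-saturated set for $f$. By \eqref{e:near}, $d(f_j^m\gamma_j(t),\Lambda_j)<c_0\dl$ for large $j$. By (G4), $W^s_{f_j}(f_j^m\gamma_j)$ meets $\Lambda_j$. Applying $f_j^{-m}$ gives a contradiction. So (S) is open.

Now suppose that the second assertion fails for every $L=j$, with witnesses $\sigma_j$ and $y_j$. Parametrize $\sigma_j$ by arclength on $[-j/2,j/2]$. Along a subsequence, $\sigma_j$ converges to a complete center curve $\gamma$, and $y_j\to y$. Let $\Lambda$ be the closure of the union of the unstable leaves through the $\omega$-limit set of $y$. It is compact, invariant and $u$-saturated, and each of its points is accumulated by the disks $f^kW^u(y,1/2)$ as $k\to\infty$.

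Take $t$ and $m$ from \eqref{e:near}. There is $k\ge m$ such that $f^kW^u(y,1/2)$ contains a point at distance less than $c_0\dl$ from $f^m\gamma(t)$. For large $j$, the disk $f^kW^u(y_j,3/4)$ then contains a point $v_j$ at distance less than $c_0\dl$ from $f^m\sigma_j(t)$. By (G4), $W^s(f^m\sigma_j,\dl)$ meets $W^u(v_j,\dl)\subset f^kW^u(y_j,1)$. So $f^{k-m}W^u(y_j,1)$ meets $W^s(\sigma_j,\dl\|Df^{-1}\|^m)$. For large $j$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem D]
Since $\htop(g)=\htop(g^{-1})$, we may assume that $f$ has (S). By Lemmas \ref{l:S} and \ref{l:usc}, it suffices to prove that $\htop$ is lower semicontinuous at $f$. Let $h=\htop(f)$ and $\e>0$. Take $L$ from Lemma \ref{l:S}, put $\eta=c_0\dl/3$, and take $Z$ and the configurations of Proposition \ref{p:return}.

Say that $\xi\in X$ is of the \emph{first kind} if it is an endpoint of an arc $\sigma_\xi$ with $\ell_0(\sigma_\xi)=L$ and $\ell_n(\sigma_\xi)\le2L$. Otherwise it is of the \emph{second kind}. In that case both arcs of $\ell_n$-length $2L$ issuing from $\xi$ have $\ell_0$-length less than $L$. One of the two kinds accounts for at least half of $X$ for infinitely many $n$. We keep only these $n$ and these points, so that $\#X\ge\frac12e^{n(h-\e)}$.

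\textbf{Case 1: all points are of the first kind.} Let $y\in M$. By Lemma \ref{l:S} there is $0\le k\le L$ such that $D=f^kW^u(y,1)$ meets $W^s(\pi_0\sigma_\xi,L)$ for at least $\#X/(L+1)$ points $\xi$. Lemma \ref{l:transfer}, with $T=2L$, gives
\[
N(f^{n+k}W^u(y,1))\ge C^{-1}e^{n(h-\e)}.
\]
Proposition \ref{p:robust} with $U=M$ yields $\liminf_{g\to f}\hu(g)\ge h-\e$.

\textbf{Case 2: all points are of the second kind.} Let $\sigma_\xi$ now be the arc of $\ell_n$-length $4L$ with midpoint $\xi$. Then $\ell_0(\sigma_\xi)<2L$ and $\pi_0\sigma_\xi\subset I_0(\xi)$. Put
\[
U=\{y\in M:d(y,Z)<2\eta\}.
\]
Let $y\in\overline U$ and $\xi\in X$. Then $y$ is within $3\eta=c_0\dl$ of a point of $I_n(\xi)$. This point is the midpoint of a subarc of $\pi_n\sigma_\xi$ of length $2\dl$. By (G4) there is
\[
w_\xi\in W^s(y,\dl)\cap W^u(\pi_n\sigma_\xi,\dl).
\]
The point $f^{-n}w_\xi$ is within $\lambda^n\dl$ of $\pi_0\sigma_\xi\subset I_0(\xi)$. So it belongs to $U$ when $\lambda^n\dl<\eta$. Apply Lemma \ref{l:transfer} to $f^{-1}$, with $4L$ in place of $L$, with $T=2L$, and with $D=\{w_\xi:\xi\in X\}$. It gives
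\[
N\big(U\cap f^{-n}W^s(y,\dl)\big)\ge N(f^{-n}D)\ge C^{-1}e^{n(h-\e)}.
\]
Proposition \ref{p:robust} for $f^{-1}$ yields $\liminf_{g\to f}\hu(g^{-1})\ge h-\e$.

In both cases $\liminf_{g\to f}\htop(g)\ge h-\e$. As $\e$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Examples}

\subsubsection{Splittings close to that of an Anosov flow}
The strong unstable foliation of a topologically mixing Anosov flow is minimal \cite{Pl}. If the splitting of a PHD $f$ is uniformly close to that of the flow, then all unstable leaves of $f$ are $c_0\dl$-dense. So (S) holds by (G4), whatever the isotopy class of $f$. This applies to the compositions $\phi_t\circ H\circ\phi_t$, with $t$ large, that are constructed from such flows in \cite[Section 2]{BGHP}. For the robustly transitive examples of \cite{BGHP}, continuity was already obtained in \cite{YZ}.

\subsubsection{Chain transitive systems with complete center}
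Let $f$ be chain transitive, and suppose that $W^s(\gamma)$ is the image of a $cs$-surface for every complete center curve $\gamma$. A well-known argument gives (S). Let $Y$ be the closure of $\bigcup_{k\in\mathbb Z}f^kW^s(\gamma)$. By (G4), if $d(y,Y)<c_0\dl$ then $W^u(y,\dl)$ meets some $f^kW^s(\gamma)$. Hence $Y$ is a repeller, and so $Y=M$. Thus every unstable leaf meets an iterate of $W^s(\gamma)$.

\subsubsection{Bounded center segments}
If $f$ is dynamically coherent, the surfaces in Lemma \ref{l:exist} can be taken to be leaves. The proof of Theorem B(1) then uses only arcs inside center leaves. So it applies whenever unit segments of center leaves have forward iterates of uniformly bounded length. This includes the discretized Anosov flows of \cite{Ma}, transitive or not.

\subsection{Concluding remarks}\label{s:remarks}
The following PHDs are now known to be continuity points of the topological entropy in the $C^1$ topology:
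\begin{enumerate}
\item those with sublinear center growth, in particular all PHDs with Lyapunov stable center;
\item transitive ones with at most linear center growth;
\item those with subexponential center growth satisfying the conditions of Theorem A, which include the exponentially mixing systems of \cite[Theorem C]{Wu};
\item those with one-dimensional center that are $C^1$ close enough to a PHD with one minimal strong foliation.
\end{enumerate}

The conjecture of Saghin and Yang remains open. If $f$ is a counterexample, then neither $f$ nor $f^{-1}$ has property (S), and center arcs fail to grow sublinearly in either time direction. We do not know whether chain transitivity alone implies (S). The difficulty is that the stable saturation of a complete center curve need not be complete \cite{BGHP}.

\end{document}
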